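\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[totalwidth=14cm,totalheight=22cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\X}{\mathbb X}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Geometric transition without singular vertices]{Geometric transition from hyperbolic to anti-de Sitter structures without singular vertices}
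\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The four-dimensional transitions from hyperbolic to anti-de Sitter geometry found by Riolo and Seppi are singular along a foam with edges and vertices. We construct transitions with all the properties in their theorem, singular along a foam with no vertices. We also construct closed examples with no singular vertices in every dimension. In the other direction, we prove that on a closed manifold singular edges cannot be avoided if the dimension is odd, nor, in any dimension, if the transition is obtained by doubling.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks how simple the singular locus of a geometric transition can be in dimension at least four. We first recall the known examples, and then state our results (Theorems \ref{teo:main}, \ref{teo:closed} and \ref{teo:edges}).

\subsection*{Transitions and their singular loci}

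Danciger \cite{Dan} showed that certain paths of hyperbolic cone 3-manifolds collapsing to a hyperbolic 2-orbifold can be continued, inside projective geometry, by anti-de Sitter (AdS) cone-manifolds. The two paths meet at a \emph{half-pipe} (HP) structure. Diaf \cite{Dia} obtained many more examples by doubling convex cores. In these works the singular locus is a link.

In dimension four, Martelli and Riolo \cite{MR} built collapsing hyperbolic cone-manifolds from a deforming polytope of Kerckhoff and Storm \cite{KS}. Riolo and Seppi \cite[Theorem 1.1]{RS} turned this collapse into a transition on $\cN\times S^1$, for every 3-manifold $\cN$ finitely covering the ideal right-angled cuboctahedron. Their structures are cusped and of finite volume. All the cone angles are equal and vary monotonically, and the path starts at an orbifold with cone angles $\pi$.

Their singular locus is a compact \emph{foam}: a 2-complex with three sheets along each edge and six at each vertex. Both edges and vertices occur. As they point out, it is not known whether a finite-volume hyperbolic cone 4-manifold can be deformed at all when its singular locus is an embedded surface. (Deformations with an immersed singular surface are given in \cite[Theorem 1.1]{MR}, but these do not collapse.)

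In any dimension, we call \emph{vertices} and \emph{edges} the strata of dimension $0$ and $1$ of the singular locus. An edge may be a closed geodesic.

\subsection*{Removing the vertices}

For $p\in\{7,8,\ldots,\infty\}$, let $\cQ_p\subset\Hyp^3$ be the doubly truncated Coxeter orthoscheme with symbol $[3,p,3]$, described in Section \ref{sec:polytope}. It has six faces. It is compact when $p$ is finite, and has one ideal vertex when $p=\infty$.

\begin{theorem}\label{teo:main}
Let $\cN$ be a hyperbolic 3-manifold which is a finite orbifold cover of $\cQ_\infty$. Then $\cN\times S^1$ carries an analytic family $\{\sigma_s\}_{s\in(-1,3/4)}$ of simple projective cone-manifold structures, whose singular locus is a compact foam \emph{without vertices}. Each $\sigma_s$ is cusped and of finite volume, and it is
\begin{itemize}
\item hyperbolic for $s>0$, with all cone angles equal to a number $\alpha_s$ that decreases from $2\pi$ to $2\pi/3$;
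\item a hyperbolic orbifold structure with cone angles $\pi$ for $s=2/5$;
\item half-pipe with spacelike singularity for $s=0$;
\item anti-de Sitter with spacelike singularity for $s<0$, with all magnitudes equal to a number $\beta_s$ that increases from $-\infty$ to $0$.
\end{itemize}
Explicitly,
\[
\cos\frac{\alpha_s}2=\frac{5s-2}{2s+2},\qquad \cosh\frac{\beta_s}2=\frac{2-5s}{2s+2}.
\]
The hyperbolic and the AdS structures collapse to the complete hyperbolic structure of $\cN$ as $s\to0$.
\end{theorem}

Thus every conclusion of \cite[Theorem 1.1]{RS} holds, for a different family of manifolds $\cN$, and the singular locus now consists only of compact totally geodesic surfaces meeting in threes along disjoint closed geodesics. Our parameter is related to that of \cite{RS} by $s=t|t|$, and the family of \cite{RS} is also analytic in $s$.

Vertices can also be avoided on closed manifolds, and in all dimensions.

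\begin{theorem}\label{teo:closed}
Let $\cN$ be a closed hyperbolic $n$-manifold, $n\geq3$, such that either
\begin{enumerate}
\item $n=3$ and $\cN$ is a finite orbifold cover of $\cQ_p$, with $7\leq p<\infty$; or
\item $\cN$ is the double of a compact hyperbolic manifold with non-empty totally geodesic boundary.
\end{enumerate}
Then $\cN\times S^1$ carries an analytic transition from hyperbolic to AdS cone structures, collapsing to $\cN$, whose singular locus has no vertices. The cone angles are smaller than $2\pi$, and the HP and AdS singularities are spacelike. In case (1) the structures are simple, so the singular locus is a foam.
\end{theorem}

The manifolds in (1) fall into infinitely many commensurability classes, since the invariant trace field of $\cQ_p$ is a number field containing $\cos(2\pi/p)$. Manifolds as in (2) exist for every $n$: cut a closed hyperbolic manifold along an embedded totally geodesic hypersurface \cite{Mil}, and double a component. In case (2) the local models are doubles of convex polyhedral cones, not necessarily simplicial.

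\subsection*{The edges remain}

One would next like to remove the edges. The following result shows that this is impossible in many cases. Transitions are understood as in Definition \ref{def:transition}. A transition on $\cN\times S^1$ is \emph{layered} if it collapses the circle factor and the singular locus lies in finitely many levels $\cN\times\{*\}$. It is a \emph{double} if moreover it is obtained by doubling $\cN\times[0,1]$ along its boundary (Definition \ref{def:layered}). The transitions of \cite{RS} and all of ours are doubles.

\begin{theorem}\label{teo:edges}
The singular locus of a transition on a closed manifold of dimension at least four has an edge in each of the following cases:
\begin{enumerate}
\item the dimension is odd;
\item the transition is a double;
\item the dimension is four and the transition is layered.
\end{enumerate}
\end{theorem}

So, as regards the dimension of the smallest stratum, Theorem \ref{teo:closed} is optimal among all transitions in odd dimension, and among doubles in every dimension. We do not settle the remaining even-dimensional cases. In particular, the question of an embedded singular surface in dimension four stays open, but a closed transition of that kind cannot be layered.

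\subsection*{The proofs: bending and analytic continuation}

The guiding idea is that the boundary of a convex core has no extreme points, so that its double, considered in dimension three in \cite{Dia}, should have no vertices. In higher dimension one must find cases where this boundary is polyhedral, with the same combinatorics in the three geometries. We get them by tilting some mirrors of a 3- or $n$-dimensional reflection group into one more dimension, which is an instance of bending \cite{JM}. We work directly with polytopes, and never need to identify the result with a convex core.

The scheme of gluing polytopes along a covering and then doubling comes from \cite{MR,RS}. To show that our 4-polytope lies in the model space, we use the inequality behind the imaginary cone of a Coxeter group; see \cite{DHR}. The polytopes for Theorem \ref{teo:closed}(2) lie over the cells of Kojima's canonical decomposition \cite{Koj}. Theorem \ref{teo:edges}(1) follows by applying, inductively on the strata, the method of Gaifullin's proof of the bellows conjecture in odd-dimensional hyperbolic spaces \cite{Gai}.

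\subsection*{Organisation of the paper}

Sections \ref{sec:geometries} and \ref{sec:cone} contain the tools on reflections, polytopes and cone-manifolds. Theorems \ref{teo:main} and \ref{teo:closed}(1) are proved in Section \ref{sec:four}, Theorem \ref{teo:closed}(2) in Section \ref{sec:all}, and Theorem \ref{teo:edges} in Section \ref{sec:edges}.

\section{Half-spaces and reflections}\label{sec:geometries}

We start by fixing a common model for the three geometries.

\subsection{The model spaces}

Let $V=\R^{1,n}$, with product $\ip\cdot\cdot$ of signature $(-,+,\ldots,+)$. For $s\in\R$, consider on $V\oplus\R$ the bilinear form
\[
b_s\big((x,z),(x',z')\big)=\ip x{x'}+szz'
\]
and its quadratic form $q_s$. Let $\X_s$ be the set $\{q_s<0\}$ in the sphere of rays of $V\oplus\R$, where for $s\geq0$ we require $x$ to be future-directed. We use the same symbol for a cone in $V\oplus\R$ and for its set of rays.

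For $s\neq0$, the map
\begin{equation}\label{eq:rescale}
(x,z)\longmapsto\big(x,\sqrt{|s|}\,z\big)
\end{equation}
identifies $\X_s$ with hyperbolic space ($s>0$) or AdS space ($s<0$) of dimension $n+1$. We denote its isometry group by $G_s$. The space $\X_0$ is half-pipe space. Its group $G_0$ consists of the maps $(x,z)\mapsto(Ax,\pm z+\ell(x))$, with $A\in\mathrm{Isom}(\Hyp^n)$ and $\ell\in V^*$. The fibres of the projection $\X_0\to\Hyp^n$, $(x,z)\mapsto x$, are the \emph{degenerate lines}. With the normalisation $\ip xx=-1$, they carry the $G_0$-invariant length element $|dz|$.

\subsection{Walls and graphs}

A vector $v$ with $q_s(v)>0$ defines a \emph{wall} $\{b_s(v,\cdot)=0\}$, and a reflection
\begin{equation}\label{eq:wall}
r_v(w)=w-2\,\frac{b_s(v,w)}{q_s(v)}\,v .
\end{equation}
A vector $u\in V$ with $1+s\ip uu>0$ defines a spacelike hyperplane $\{z+\ip ux=0\}$, which we call a \emph{graph}. The reflection in it is
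\begin{equation}\label{eq:graph}
(x,z)\longmapsto(x,z)-2\,\frac{z+\ip ux}{1+s\ip uu}\,(su,1).
\end{equation}
Both reflections belong to $G_s$ and depend analytically on $s$, also at $s=0$.

\begin{lemma}\label{lem:convex}
Let $J$ be a set of vectors with $q_s>0$ whose normalised Gram matrix for $b_s$ is that of a finite Coxeter group $W=\langle r_v\mid v\in J\rangle$. Let $\lambda$ be a linear form with $\lambda(v)\leq0$ for all $v\in J$. Then the union of the $W$-translates of
\[
\{\lambda\leq0\}\cap\{b_s(v,\cdot)\leq0\ \text{for all }v\in J\}
\]
is $\bigcap_{g\in W}\{\lambda\circ g\leq0\}$. Moreover, $\lambda\circ r_v=\lambda$ if and only if $\lambda(v)=0$.
\end{lemma}

\begin{proof}
The span of $J$ is positive definite, and the second set in the display is a fundamental chamber for $W$. If $w$ is in this chamber and $g\in W$, then $gw-w$ is a non-negative combination of $J$, as for any finite reflection group. So $\lambda(gw)\leq\lambda(w)$, which gives the first claim. The second follows from \eqref{eq:wall}.
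\end{proof}

Suppose in particular that $\lambda=\pm(z+\ip ux)$ defines a graph that meets the wall of $v$ in $\X_s$, and that $\lambda(v)<0$. We get a convex wedge $\{\lambda\leq0,\ \lambda\circ r_v\leq0\}$ with two distinct spacelike sides. For $s\neq0$, the vector $m=(su,1)$ is normal to the graph, with $q_s(m)=s(1+s\ip uu)$ and $b_s(m,v)=\pm s\lambda(v)$. Hence
\begin{equation}\label{eq:K}
\frac{b_s(m,r_vm)}{q_s(m)}=1-2K,\qquad\text{where}\quad K=\frac{s\,\lambda(v)^2}{q_s(v)\,(1+s\ip uu)}.
\end{equation}
The double of the wedge therefore has cone angle $\alpha<2\pi$ when $s>0$, and magnitude $\beta<0$ when $s<0$ (with the sign convention of \cite[Section 5.3]{RS}), where
\begin{equation}\label{eq:angle}
\cos\frac\alpha2=2K-1,\qquad\cosh\frac\beta2=1-2K.
\end{equation}

\section{Polytopes and cone-manifolds}\label{sec:cone}

In this section we specify the families of cone-manifolds that we consider, and explain how to produce them by doubling.

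\subsection{Transitions}

Take a finite intersection of half-spaces of $\X_s$ with non-empty interior and spacelike bounding hyperplanes, and double it using the reflections in these hyperplanes. A \emph{cone-manifold} is a space locally modelled on such doubles. The open faces of codimension at least two give the strata of its \emph{singular locus} $\Sigma$, and the complement of $\Sigma$ is the top stratum. The cone-manifold is \emph{simple} if the bounding hyperplanes through each point are in general position; this is the case treated in \cite[Section 5]{RS}. If $\Sigma$ has a stratum of dimension $k$, then it has strata of every dimension from $k$ to $n-1$.

\begin{defi}\label{def:transition}
A \emph{transition} on an $(n+1)$-manifold $\cX$ is a family $\sigma_s$ of cone-manifold structures modelled on $\X_s$, for $s$ in an open interval containing $0$, with the same stratification, and continuous in the following sense. There is a finite triangulation of $\cX$, possibly with some vertices deleted, in which each stratum is a union of open simplices. Each $\sigma_s$ realises the simplices as non-degenerate simplices of $\X_s$, with the deleted vertices in $\partial\X_s$, glued by elements of $G_s$. The vertices and the gluing maps depend continuously on $s$. The transition is \emph{analytic} if they depend analytically on $s$.
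\end{defi}

\begin{remark}
The holonomy of an analytic transition is analytic in $s$, and the developing maps given by the triangulation are piecewise projective. They can be made smooth. Indeed, the union over $s$ of the regular loci is a smooth manifold, and the triangulation trivialises it by the flow of a locally Lipschitz lift of $\partial/\partial s$. A close enough smooth lift gives a smooth trivialisation. We thus get a $C^\infty$ family on $\cX\smallsetminus\Sigma$ in the sense of \cite[Section 2.1]{RS}.
\end{remark}

\begin{defi}\label{def:layered}
Let $\cN$ be a complete hyperbolic $n$-manifold. An HP cone structure on $\cN\times S^1$ is \emph{layered} if the projection to $\cN$ reads $(x,z)\mapsto x$ in charts, and $\Sigma\subset\cN\times E$ for a finite set $E\subset S^1$. A transition is \emph{layered} if $\sigma_0$ is. It is a \emph{double} if, in addition, the structures $\sigma_s$ and their triangulation are obtained by doubling $(G_s,\X_s)$-manifolds $\cM_s\cong\cN\times[0,1]$ with locally convex polyhedral boundary.
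\end{defi}

An analytic layered transition \emph{collapses to} $\cN$: after composing with \eqref{eq:rescale}, its developing maps converge as $s\to0$ to the projection onto $\cN$ followed by a developing map of $\cN$.

\begin{lemma}\label{lem:double}
Let $\cM_s$ be obtained by gluing finitely many polytopes of $\X_s$ of constant combinatorial type, in a fixed pattern, with vertices and gluing maps analytic in $s$. Suppose that:
\begin{itemize}
\item $\cM_s$ is locally an intersection of half-spaces with spacelike boundary, and its stratification by faces does not depend on $s$;
\item $\cM_0$ is a trivial bundle of compact degenerate segments over $\cN$.
\end{itemize}
Then the doubles of the $\cM_s$ form an analytic transition on $\cN\times S^1$, which is a double. Its singular strata are the open faces of $\cM_s$ of codimension at least two.
\end{lemma}

\begin{proof}
Triangulate the polytopes by barycentric subdivision. The gluing maps needed for the double are the reflections \eqref{eq:graph}, which are analytic in $s$.
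\end{proof}

\subsection{Stability of the combinatorics}

The next lemma will let us deform polytopes that are not simple.

\begin{lemma}\label{lem:persist}
Let $\cP_s$ be defined by finitely many linear inequalities depending continuously on $s$, and let $\cP_0$ be a polytope contained in an affine chart. Suppose that each vertex $w$ of $\cP_0$ extends to a continuous path $w(s)$ along which the inequalities that are equalities at $w$ remain equalities. Then, for small $s$, the set $\cP_s$ is a polytope whose vertices are the $w(s)$, and it has the same combinatorial type as $\cP_0$.
\end{lemma}

\begin{proof}
For small $s$, the set $\cP_s$ stays in the affine chart. The point $w(s)$ satisfies the other inequalities strictly, and the rank of its equalities cannot drop, so it is a vertex. Conversely, let $w_k$ be a vertex of $\cP_{s_k}$, with $s_k\to0$. Up to a subsequence, the set $I$ of equalities at $w_k$ is constant and $w_k$ converges to a point of $\cP_0$. So $I$ defines a non-empty face of $\cP_0$. If $w$ is a vertex of this face, then $w(s_k)$ satisfies $I$, whence $w_k=w(s_k)$ for large $k$. The incidences between vertices and inequalities are thus constant, and they determine the combinatorial type.
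\end{proof}

\section{Transition in dimension four}\label{sec:four}

Here we prove Theorems \ref{teo:main} and \ref{teo:closed}(1), by means of a 4-polytope with eight facets.

\subsection{The deforming polytope}\label{sec:polytope}

Fix $p\in\{7,8,\ldots,\infty\}$ and set
\[
c=\cos\frac\pi p,\qquad\kappa=c^2-\frac34,\qquad\delta=\frac c{4\kappa},\qquad s_*=\frac3{16\kappa},\qquad\mu=\sqrt{1+s_*}.
\]
Then $\kappa>0$ and $0<s_*<\delta$. Also $\delta\geq1$, with equality exactly when $p=\infty$.

The first matrix below has determinant $\frac9{16}-c^2=-\kappa\mu^2$ and a positive definite $2\times2$ block. So it is the Gram matrix of a basis $e_1,\ldots,e_4$ of $V=\R^{1,3}$. The second matrix is its inverse:
\[
\begin{pmatrix}1&-\frac12&0&0\\-\frac12&1&-c&0\\0&-c&1&-\frac12\\0&0&-\frac12&1\end{pmatrix},
\qquad
-\frac1{\kappa\mu^2}\begin{pmatrix}-\kappa&\frac38&\frac c2&\frac c4\\[2pt]\frac38&\frac34&c&\frac c2\\[2pt]\frac c2&c&\frac34&\frac38\\[2pt]\frac c4&\frac c2&\frac38&-\kappa\end{pmatrix}.
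\]
We use the coordinates $y_j=-\ip{e_j}x$, and write $x=\sum y_j\omega_j$. The Gram matrix of the $\omega_j$ is the second matrix. We declare the timelike vector $\omega_2$ to be future-directed. Put
\[
\nu_+=\mu\,\omega_1,\qquad\nu_-=\mu\,\omega_4,\qquad a_\pm(x)=-\ip{\nu_\pm}x.
\]
The vectors $\nu_\pm$ are unit spacelike. We have $\ip{\nu_+}{\nu_-}=-\delta$ and $\ip{\nu_+}{e_1}=\ip{\nu_-}{e_4}=-\mu$, while all the other products $\ip{\nu_\pm}{e_j}$ vanish. The polyhedron of the introduction is
\[
\cQ_p=\{x\in\Hyp^3\mid y_1,\ldots,y_4\geq0,\ a_+\geq0,\ a_-\geq0\}.
\]
The products just listed show that it is a Coxeter polyhedron.

We now tilt the last two faces. Identify $e_j$ with $(e_j,0)\in V\oplus\R$, and set $v_\pm=(\nu_\pm,\pm1)$. For $s\in(-1,s_*)$, define $\overline\cP_s$ by the inequalities
\begin{equation}\label{eq:P}
y_1,\ldots,y_4\geq0,\qquad sz\leq a_+,\qquad-sz\leq a_-,\qquad-a_+\leq\delta z\leq a_-,
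\end{equation}
and put $\cP_s=\overline\cP_s\cap\X_s$. The first six inequalities are $b_s(v,\cdot)\leq0$ for the \emph{wall vectors} $v=e_1,\ldots,e_4,v_+,v_-$. Note that $q_s(v_\pm)=1+s>0$. We call $\{\delta z=a_-\}$ the \emph{roof} and $\{\delta z=-a_+\}$ the \emph{floor}. They are spacelike graphs, since $1+s/\delta^2>0$.

The roof inequality is $\lambda\leq0$ for $\lambda=z-a_-/\delta$, and
\begin{equation}\label{eq:lambda}
\lambda(e_1)=\lambda(e_2)=\lambda(e_3)=\lambda(v_+)=0,\qquad\lambda(e_4)=-\frac\mu\delta,\qquad\lambda(v_-)=\frac1\delta-1.
\end{equation}
The involution $e_j\mapsto e_{5-j}$, $z\mapsto-z$ is a symmetry of $\overline\cP_s$ in $G_s$. It exchanges $v_+$ with $v_-$ and the roof with the floor. When $p=\infty$ we also need the point
\[
\xi=(\omega_1+\omega_4,0)=2(e_2+e_3)\in\overline\cP_s\cap\partial\X_s.
\]
For finite $p$, all mentions of $\xi$ below should be ignored.

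\subsection{Combinatorics of the polytope}

The faces of $\overline\cP_s$ can be read from a picture in the plane.

\begin{prop}\label{prop:comb}
The combinatorial type of $\overline\cP_s$ does not depend on $s\in(-1,s_*)$, and its vertices are analytic in $s$. If $w\in\overline\cP_s\smallsetminus\{\xi\}$, the set $J(w)$ of the vectors of the walls through $w$ contains none of
\[
\{v_+,v_-\},\quad\{v_+,e_1\},\quad\{v_-,e_4\},\quad\{e_1,e_2,e_3\},\quad\{e_2,e_3,e_4\},
\]
nor $\{e_2,e_3\}$ when $p=\infty$. Moreover, $w$ does not lie on both the roof and the floor.
\end{prop}

\begin{proof}
Let $O\subset V$ be the orthant $\{y_j\geq0\}$. The last four inequalities in \eqref{eq:P} define a cone $C_s$ over a quadrilateral in the space of triples $(a_+,a_-,z)$. Since $s>-\delta$, its extreme rays are spanned, in cyclic order, by
\[
(1,0,0),\qquad(s,\delta,1),\qquad(0,1,0),\qquad(\delta,s,-1).
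\]
Consecutive pairs span the roof, the wall of $v_+$, the floor, and the wall of $v_-$, in this order. Both $O$ and $C_s$ map to the $(a_+,a_-)$-plane, and $\overline\cP_s$ is their fibre product. Its open faces thus correspond to the pairs formed by an open face of $O$ and an open face of $C_s$ whose images meet.

The images of $\mu\omega_1,\ldots,\mu\omega_4$ are
\[
(-1,\delta),\qquad2(s_*,\delta),\qquad2(\delta,s_*),\qquad(\delta,-1).
\]
They span distinct rays $R_1,\ldots,R_4$, in clockwise order in the half-plane $a_++a_-\geq0$. For $i<j$, let $S_{ij}$ be the open sector from $R_i$ to $R_j$. A non-zero open face of $O$ maps onto some $R_i$ or some $S_{ij}$. The only exception occurs for $p=\infty$, when the face spanned by $\omega_1,\omega_4$ maps onto the line $a_++a_-=0$. The only ray of $O$ that maps to the origin is that of $\xi$.

As $-1<s<s_*$, the points $(0,1)$ and $(s,\delta)$ lie in $S_{12}$, while $(1,0)$ and $(\delta,s)$ lie in $S_{34}$. So, apex aside, the closed facet of $C_s$ on the wall of $v_+$ maps into $S_{12}$, and that on the wall of $v_-$ maps into $S_{34}$. The open roof, the open floor and the interior of $C_s$ map onto open sectors with one side in $S_{12}$ and the other in $S_{34}$. It follows that whether two images meet does not depend on $s$. The combinatorial type is therefore constant. Each vertex solves a linear system of constant rank with coefficients polynomial in $s$, so it is analytic.

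Now let $w\neq\xi$. Its image in $C_s$ is not the apex, so it does not lie on two opposite facets of $C_s$. If $y_1=0$, then its image in the plane is not in $S_{12}$, so $v_+\notin J(w)$. If $y_1=y_2=y_3=0$, that image lies on $R_4$, which is impossible. If $p=\infty$ and $y_2=y_3=0$, it lies on the line $a_++a_-=0$, which is also impossible. The other cases follow by symmetry.
\end{proof}

By inspection of the excluded sets, $J(w)$ has at most three elements, and its normalised Gram matrix is positive definite. It coincides with the Gram matrix of the corresponding faces of $\cQ_p$.

\subsection{Geometry of the polytope}

We next locate the polytope with respect to the quadric $\partial\X_s$.

\begin{prop}\label{prop:inside}
For all $s\in(-1,s_*)$ we have $\cP_s=\overline\cP_s\smallsetminus\{\xi\}$.
\end{prop}

\begin{proof}
We claim that every $w\in\overline\cP_s$ is a non-negative combination of the six wall vectors. A vertex other than $\xi$ lies on at most three walls, so it lies on the roof or on the floor, as does $\xi$. By symmetry it suffices to treat a point $w$ of the roof. By \eqref{eq:lambda}, we can write $w=t_1e_1+t_2e_2+t_3e_3+zv_+$. Here $z\geq0$, by the description of the roof of $C_s$. The inequalities $y_4,y_3,y_2\geq0$ read
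\[
t_3\geq0,\qquad c\,t_2\geq t_3,\qquad\tfrac12t_1\geq t_2-c\,t_3.
\]
Since $0<c\leq1$, they give $t_3,t_2,t_1\geq0$. This proves the claim.

Write then $w=\sum t_vv$ with $t_v\geq0$. We get
\[
q_s(w)=\sum t_v\,b_s(v,w)\leq0.
\]
If equality holds, then $w$ is in the span of $J(w)$. For $w\neq\xi$ this span is positive definite, a contradiction. Finally, $\overline\cP_s\smallsetminus\{\xi\}$ is connected and contains $(\omega_2,0)$, so for $s\geq0$ it lies in the future component of $\{q_s<0\}$.
\end{proof}

In particular $\cP_s$ is compact for finite $p$. At $s=0$ we have
\begin{equation}\label{eq:P0}
\cP_0=\{(x,z)\mid x\in\cQ_p,\ -a_+(x)\leq\delta z\leq a_-(x)\}.
\end{equation}
Since the roof and the floor are disjoint in $\cP_0$, this is a product $\cQ_p\times[0,1]$ whose fibres are degenerate segments.

\begin{lemma}\label{lem:cusp}
Let $p=\infty$. The small horospheres centred at $\xi$ meet $\cP_s$ in parallelepipeds. The reflections in the six facets through $\xi$ fix $\xi$ and preserve each horosphere, on which they generate the reflection group of the parallelepiped.
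\end{lemma}

\begin{proof}
Here $\delta=1$. Put $h=-b_s(\xi,\cdot)=2(y_2+y_3)=(a_++a_-)/\mu$. Since $y_1$ and $y_4$ are positive at $\xi$, near $\xi$ the polytope is defined by the non-negativity of the three pairs of forms
\[
(y_2,\ y_3),\qquad(a_+-sz,\ a_-+sz),\qquad(a_++z,\ a_--z).
\]
The sum of each pair is a positive multiple of $h$. Each horosphere $\{q_s=-1,\ h=\mathrm{const}>0\}$ projects from $\xi$ bijectively onto the affine space $\{h=1\}$ of $(V\oplus\R)/\R\xi$. As $s\neq-1$, the first forms of the three pairs are affine coordinates on this space. So the six forms cut out a parallelepiped.

The six reflections lie in $G_s$ and fix $\xi$, so they preserve $h$. The vectors $e_2,e_3$ are orthogonal to $v_\pm$, and all four lie on both the roof and the floor, by \eqref{eq:lambda} and symmetry. By \eqref{eq:wall} and \eqref{eq:graph}, each reflection changes the sign of its own form and preserves the forms of the other two pairs.
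\end{proof}

\subsection{From polytopes to cone-manifolds}

We can now assemble the examples.

\begin{proof}[Proof of Theorems \ref{teo:main} and \ref{teo:closed}(1)]
The covering $\cN\to\cQ_p$ tessellates $\cN$ by finitely many copies of $\cQ_p$. Replace each by a copy of $\cP_s$. Whenever two copies of $\cQ_p$ share a face, glue the two copies of $\cP_s$ along the corresponding wall, using the reflection \eqref{eq:wall}. Call $\cM_s$ the result. By \eqref{eq:P0}, the space $\cM_0$ is a trivial bundle of degenerate segments over $\cN$.

Let $w\in\cP_s$ and $J=J(w)$. The reflections in $J$ generate the same finite Coxeter group $W$ as those in the corresponding faces of $\cQ_p$. Since $\cN$ is a manifold, the copies of $\cP_s$ around a copy of $w$ are arranged like the chambers of $W$. So $\cM_s$ is a $(G_s,\X_s)$-manifold, with boundary made of the roofs and floors.

Suppose that $w$ lies on the roof; the floor is symmetric. By \eqref{eq:lambda} and Lemma \ref{lem:convex}, near $w$ the manifold $\cM_s$ is the intersection of the half-spaces $\{\lambda\circ g\leq0\}$, $g\in W$. Proposition \ref{prop:comb} leaves four cases.
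\begin{enumerate}
\item[(a)] $e_4\notin J$, and either $v_-\notin J$ or $p=\infty$. Then $W$ fixes $\lambda$, and the boundary is totally geodesic at $w$.
\item[(b)] $v_-\in J$ and $p<\infty$. Then $e_4\notin J$. The other generators of $W$ fix $\lambda$ and commute with $r_{v_-}$. We get a wedge with two sides.
\item[(c)] $e_4\in J$ and $e_3\notin J$. The other elements of $J$ are among $e_1,e_2,v_+$. Their reflections fix $\lambda$ and commute with $r_{e_4}$, so we again get a wedge.
\item[(d)] $e_3,e_4\in J$. Any other element of $J$ is $e_1$ or $v_+$, and its reflection fixes $\lambda$ and is central in $W$. The orbit of $\lambda$ consists of the three linearly independent forms
\[
\lambda,\qquad\lambda-\frac{2\mu}\delta\,y_4,\qquad\lambda-\frac{2\mu}\delta\,(y_3+y_4).
\]
\end{enumerate}
Which case occurs depends only on the face of $\cP_s$ containing $w$, and not on $s$. Lemma \ref{lem:double} now gives an analytic transition on $\cN\times S^1$, for $s\in(-1,s_*)$, that collapses to $\cN$.

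At each point there are at most three bounding hyperplanes, in general position. Hence the structures are simple, and $\Sigma$ is a foam without vertices. The cone angles are smaller than $2\pi$ by convexity, and all the bounding hyperplanes are spacelike. This proves Theorem \ref{teo:closed}(1).

Let now $p=\infty$, so that $\delta=1$, $s_*=3/4$ and $\mu^2=7/4$. Case (b) does not occur. So $\Sigma$ is made of copies of the ridge between the roof and the wall of $e_4$, and of the symmetric ridge. Their closures avoid $\xi$, and thus $\Sigma$ is compact. By Lemma \ref{lem:cusp}, each end is the quotient of a horoball by a finite-index subgroup of the reflection group of a parallelepiped. It is therefore a cusp in the sense of \cite[Section 3.3]{RS}, and has finite volume.

For $v=e_4$, formula \eqref{eq:K} gives $K=7s/(4+4s)$, so that
\[
2K-1=\frac{5s-2}{2s+2}.
\]
This function is increasing on $(-1,3/4)$. It tends to $-\infty$ at $-1$, equals $-1$ at $0$, vanishes at $2/5$, and tends to $1/2$ at $3/4$. By \eqref{eq:angle} we get the assertions on $\alpha_s$ and $\beta_s$. For $s=2/5$ the boundary of $\cM_s$ is right-angled, so its double is an orbifold, with non-trivial local groups $\Z/2\Z$ and $(\Z/2\Z)^2$.
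\end{proof}

\section{Transition in every dimension}\label{sec:all}

This section is devoted to Theorem \ref{teo:closed}(2). Let $\cN$ be the double of a compact connected hyperbolic $n$-manifold $\cY$ with non-empty totally geodesic boundary. Write $\cY=\widetilde\cY/\Lambda$, with
\[
\widetilde\cY=\{x\in\Hyp^n\mid\ip\nu x\leq0\text{ for all }\nu\in A\},
\]
where $A$ is the set of outward unit normals to the boundary hyperplanes. These hyperplanes form a locally finite family and are pairwise ultraparallel. Hence, for distinct $\nu,\nu'\in A$, we have $\ip\nu{\nu'}<-1$ and the vector $\nu+\nu'$ is timelike.

\subsection{The canonical decomposition}

We recall the decomposition of \cite{Koj} in a dual form. Consider the non-empty $\Lambda$-invariant convex set
\[
\Pi=\{u\in V\text{ future timelike}\mid\ip\nu u\leq-1\text{ for all }\nu\in A\}.
\]
Write $u\in\Pi$ as $\rho u_0$ with $u_0\in\Hyp^n$. Then $u_0\in\widetilde\cY$ and $\rho\sinh d(u_0,\partial\widetilde\cY)\geq1$. Since $\cY$ is compact, $\rho$ is bounded away from zero. For $x\in\Hyp^n$ we have $-\ip ux=\rho\cosh d(u_0,x)$. So the sublevel sets of $u\mapsto-\ip ux$ on $\Pi$ are compact, locally uniformly in $x$. On a compact subset of the open future cone, all but finitely many of the inequalities defining $\Pi$ hold strictly. Thus $\Pi$ is locally a polyhedron, and
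\[
\varphi(x)=\min_{u\in\Pi}\,(-\ip ux)>0
\]
is attained at vertices of $\Pi$. Only finitely many of them occur as $x$ ranges in a compact subset of $\Hyp^n$.

For a vertex $u$ of $\Pi$, let $A_u=\{\nu\in A\mid\ip\nu u=-1\}$, and let $C_u$ be the convex cone spanned by $A_u$. These are the normal cones of $\Pi$ at its vertices. They meet along common faces, and $\ip u\cdot=\ip{u'}\cdot$ on $C_u\cap C_{u'}$. By Farkas' lemma, $\varphi(x)=-\ip ux$ if and only if $x\in C_u$.

\begin{lemma}\label{lem:cell}
Let $x\in C_u$ be non-zero, with $\ip\nu x\leq0$ for all $\nu\in A_u$. Then $x$ is future timelike, and its ray meets $\widetilde\cY$. At most one $\nu\in A$ is orthogonal to $x$, and such a $\nu$ belongs to $A_u$ and to every face of $C_u$ containing $x$.
\end{lemma}

\begin{proof}
Write $x=\sum_{\nu\in B}t_\nu\nu$ with $B\subset A_u$ and $t_\nu>0$. Every face containing $x$ contains $B$, and $\ip\nu x<0$ for all $\nu\in A\smallsetminus B$. Moreover,
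\[
\ip xx=\sum_{\nu\in B}t_\nu\ip\nu x\leq0.
\]
So $B$ has at least two elements, and $x$ is not orthogonal to any of the timelike vectors $\nu+\nu'$. Hence at most one $\nu$ is orthogonal to $x$, and the sum above is negative. Finally, $x$ is future-directed because $\ip ux<0$.
\end{proof}

The lemma applies to the sum of two distinct elements of $A_u$, so each $C_u$ meets $\widetilde\cY$. As $\cY$ is compact, there are finitely many $\Lambda$-orbits of vertices $u$.

\subsection{The deforming polytopes}

For each vertex $u$ of $\Pi$, put
\[
\cP_s^u=\{(x,z)\mid x\in C_u,\ \ 0\leq z\leq-\ip ux,\ \ \ip\nu x+sz\leq0\text{ for all }\nu\in A_u\}.
\]
Its \emph{floor} is $\{z=0\}$, its \emph{roof} is $\{z=-\ip ux\}$, and its walls are those of the vectors $(\nu,1)$, for $\nu\in A_u$. All these vectors lie on the hyperplane of the roof. By Lemma \ref{lem:cell}, the $\cP_0^u$ are compact polytopes of $\X_0$, and they tessellate
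\[
\{(x,z)\mid x\in\widetilde\cY,\ 0\leq z\leq\varphi(x)\}\cong\widetilde\cY\times[0,1].
\]

\begin{proof}[Proof of Theorem \ref{teo:closed}(2)]
A vertex $w=(x,z)$ of $\cP_0^u$ lies on at most one wall. If it lies on none, set $w(s)=w$. If it lies on the wall of $(\nu,1)$, set
\[
w(s)=w-\frac{sz}{1+s}\,(\nu,1).
\]
This point lies on the same wall at time $s$. By Lemma \ref{lem:cell}, it stays over the span of every face of $C_u$ containing $x$. If $w$ is on the roof, so is $w(s)$. If $w$ is on the floor, it does not move. Lemma \ref{lem:persist} thus applies.

Since there are finitely many orbits, there is $\epsilon>0$ such that for $|s|<\epsilon$ all the $\cP_s^u$ have constant combinatorial type and analytic vertices, lie in $\X_s$, and consist of points $(x,z)$ with $x$ timelike. The path $w(s)$ does not depend on $u$, so the polytopes still match along their common faces. The group $\Lambda$ permutes them, acting by $(x,z)\mapsto(\gamma x,z)$. The quotient of their union is a $(G_s,\X_s)$-manifold with corners, homeomorphic to $\cY\times[0,1]$. Let $\cM_s\cong\cN\times[0,1]$ be its double along the walls.

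We examine the boundary of $\cM_s$. The floor inequality is $-z\leq0$, and the form $-z$ is negative on $(\nu,1)$. By Lemma \ref{lem:convex}, the floor of $\cM_s$ is convexly bent along a copy of $\partial\cY$, and is totally geodesic elsewhere.

Let now $w=(x,z)$ be on the roof of $\cP_s^u$, and let $F$ be the smallest face of $C_u$ containing $x$. The roofs through $w$ are those of the vertices $u'$ with $F\subset C_{u'}$. If $w$ is on the wall of $(\nu,1)$, then $\nu\in F$, by Lemma \ref{lem:cell} and the constancy of the combinatorics. In that case $(\nu,1)$ lies on all these roofs, and the reflection in the wall preserves each of them. So, whether or not $w$ is on a wall, near $w$ the manifold $\cM_s$ is
\[
\bigcap_{u'\colon F\subset C_{u'}}\{z+\ip{u'}x\leq0\}.
\]
The face through $w$ has dimension $\dim F-1$. The extreme rays of $C_u$ are spacelike and $x$ is timelike, so $\dim F\geq2$. Hence $\cM_s$ has no vertices. All the bounding hyperplanes are spacelike for small $s$, and we conclude by Lemma \ref{lem:double}.
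\end{proof}

\section{Necessity of the edges}\label{sec:edges}

We prove Theorem \ref{teo:edges} by combining two obstructions. The first concerns the half-pipe structure, and the second the hyperbolic ones.

\subsection{Layered half-pipe structures}

The first obstruction rests on the fact that the equation $f''=f$ has no positive bounded solution on $\R$.

\begin{prop}\label{prop:layered}
Let $\cN$ be a closed hyperbolic $n$-manifold, $n\geq3$. Every layered HP cone structure on $\cN\times S^1$ has a singular stratum of dimension $n-2$.
\end{prop}

\begin{proof}
Suppose not. Then $\Sigma$ is a possibly empty disjoint union of closed connected spacelike totally geodesic $(n-1)$-manifolds $\Sigma_i$. Each lies in one level, so it projects bijectively onto an embedded totally geodesic hypersurface $S_i\subset\cN$. Any two of these are equal, are disjoint, or cross transversely.

Assume first that no two of them cross. The length $f(x)$ of the circle $\{x\}\times S^1$ is a continuous positive function on $\cN$. Over a ball disjoint from the $S_i$, the holonomy of the circle has the form $(x,z)\mapsto(x,z+\ell(x))$, and $f=|\ell|$. So the lift of $f$ to $\Hyp^n$ is the restriction of a linear form on the closure of each component of the complement of the lifts of the $S_i$. Such a closure is $\Hyp^n$ or is bounded by disjoint hyperplanes, so it contains a complete geodesic. Along it $f$ is positive and bounded, and $f''=f$. This is impossible.

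So some $S_i$ and $S_j$ cross, and then $\Sigma_i$ and $\Sigma_j$ lie in different levels. Among all crossing pairs, and all arcs $I\subset S^1$ joining their two levels, choose one such that $I$ contains the fewest points of $E$. Since $n\geq3$, the intersection $S_i\cap S_j$ contains a complete geodesic $\gamma$.

No $\Sigma_k$ meets $\gamma\times\mathrm{int}(I)$. Otherwise $S_k$ would cross $S_i$ or $S_j$, and a proper subarc of $I$ would contradict our choice. Hence the strip $\gamma\times I$ develops onto the region between two spacelike lines of $\X_0$ lying over the same geodesic of $\Hyp^n$. Along each line, $z$ is a linear function of $x$. So the length of $\{\gamma(\tau)\}\times I$ is a positive bounded solution of $f''=f$ on $\R$, again a contradiction.
\end{proof}

\subsection{Volumes of odd-dimensional strata}

The volume of a compact non-degenerate hyperbolic $k$-simplex is an analytic function of the matrix $(\cosh\ell_{ij})$, where the $\ell_{ij}$ are the distances between the vertices. Let $\mathcal G$ be the space of complex symmetric $(k+1)\times(k+1)$ matrices with unit diagonal and no vanishing principal minor. We use the following result. The first assertion is due to Aomoto \cite{Aom}, and the second is contained in \cite[Theorem 1.2]{Gai}.

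\begin{theorem}[Aomoto, Gaifullin]\label{teo:gaifullin}
The volume function can be continued analytically along every path in $\mathcal G$. If $k$ is odd, its continuation along a loop based at the matrix of a simplex $\Delta$ takes at the base point a value with real part $\pm\Vol(\Delta)$.
\end{theorem}

The next lemma is a one-variable form of the argument by which Gaifullin deduces the bellows theorem.

\begin{lemma}\label{lem:bellows}
Let $k\geq3$ be odd. Consider finitely many compact non-degenerate hyperbolic $k$-simplices, whose entries $\cosh\ell_{ij}$ are real analytic algebraic functions of $\tau$ in an interval. Suppose that the sum $\mathcal V$ of their volumes satisfies $\mathcal V=a_0+\sum a_j\theta_j$, where the $\theta_j$ are dihedral angles of the simplices and the $a_j$ are real constants. Then $\mathcal V$ is constant.
\end{lemma}

\begin{proof}
The functions $\zeta_j=e^{i\theta_j}$ are algebraic in $\tau$. Let $Z$ be a compact connected Riemann surface on which $\tau$, the entries $\cosh\ell_{ij}$ and the $\zeta_j$ are all meromorphic. Let $Z^\circ$ be the complement of their poles and of the zeros of the $\zeta_j$ and of the principal minors. Choose a base point in $Z^\circ$ corresponding to a generic value of $\tau$ in the interval.

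The identity $\mathcal V=a_0+\sum a_j\theta_j$ persists under analytic continuation in $Z^\circ$. Along a loop, each $\theta_j$ changes by a multiple of $2\pi$. So the periods of
\[
\eta=\sum a_j\,d\theta_j=-i\sum a_j\,\frac{d\zeta_j}{\zeta_j}
\]
form a subgroup of $\R$. By Theorem \ref{teo:gaifullin}, the real parts of the continuations of $\mathcal V$ take finitely many values at the base point. The subgroup is thus finite, and hence trivial. The form $\eta$ has at most simple poles on $Z$, and its residues vanish. It is therefore holomorphic and exact on $Z$, so it is zero.
\end{proof}

In the next statement a hyperbolic cone-manifold may be arbitrary, with its canonical stratification \cite{McM}. A manifold with convex polyhedral boundary is stratified by its open faces. In both cases the strata are non-singular hyperbolic manifolds, and the local model is constant along each of them.

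\begin{prop}\label{prop:volume}
Consider a path of closed hyperbolic cone-manifolds, or of compact hyperbolic manifolds with convex polyhedral boundary, obtained by continuously varying the edge lengths of a geodesic triangulation. Suppose that the strata are fixed unions of open simplices, and that none has dimension one. Then every odd-dimensional stratum has constant volume.
\end{prop}

\begin{proof}
For a stratum $S$ of dimension $k\geq3$ and an open $(k-2)$-simplex $F$ in its closure, let $\theta(S,F)$ be the sum of the dihedral angles at $F$ of the $k$-simplices of $S$. Along our path:
\begin{itemize}
\item if $F$ lies in $S$ or in a $(k-1)$-stratum, then $\theta(S,F)$ is a constant multiple of $\pi$;
\item if $F$ lies in a $(k-2)$-stratum $R$, then $\theta(S,F)$ is a number $\theta(S,R)$ which is the same for all $F\subset R$.
\end{itemize}
Take the hyperbolic cosines of the edge lengths as coordinates. The non-degeneracy of the simplices, together with the equations on the numbers $e^{i\theta(S,F)}$ given by the two conditions above, defines a semialgebraic set. Let $\mathcal C$ be the connected component containing our path. By continuity, the two conditions hold on all of $\mathcal C$.

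Any two points of $\mathcal C$ are joined by a continuous semialgebraic path, and such a path is analytic and algebraic outside a finite set \cite[Chapter 2]{BCR}. It thus suffices to show that the volumes are constant along an analytic algebraic arc in $\mathcal C$. On such an arc, summing Schl\"afli's formula over the simplices of $S$ gives
\begin{equation}\label{eq:schlafli}
d\Vol(S)=-\frac1{k-1}\sum_{\dim R=k-2}\Vol(R)\,d\theta(S,R).
\end{equation}
We argue by induction on the odd integer $k$. For $k=3$ the sum is empty. For $k\geq5$ the coefficients $\Vol(R)$ are constant by induction. So $\Vol(S)$ is an affine function of dihedral angles with real coefficients, and Lemma \ref{lem:bellows} shows that it is constant.
\end{proof}

\subsection{Conclusion}

It remains to put the two obstructions together.

\begin{proof}[Proof of Theorem \ref{teo:edges}]
Consider a transition without edges on a closed $(n+1)$-manifold, $n\geq3$.

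(1) If $n+1$ is odd, Proposition \ref{prop:volume} applies to the top stratum. So the volume of $\sigma_s$ is a positive constant for $s>0$. On the other hand, each simplex converges as $s\to0^+$ to a compact simplex of $\X_0$. Its image under \eqref{eq:rescale} then converges to a compact subset of a hyperplane of $\Hyp^{n+1}$. So the volume tends to zero, a contradiction.

(3) This is Proposition \ref{prop:layered} with $n=3$.

(2) By (1) we may assume that $n$ is odd. Apply Proposition \ref{prop:volume} to the manifolds $\cM_s$, $s>0$. Their faces of dimension $n$ and $n-2$ have constant volume. For an $(n-2)$-face $R$, let $\Theta_R$ be the total angle of $\partial\cM_s$ around $R$. Summing \eqref{eq:schlafli} over the $n$-faces, we find that
\[
\sum_{\dim R=n-2}\Vol(R)\,(2\pi-\Theta_R)
\]
is constant on $\mathcal C$, and so does not depend on $s>0$. Each $\Theta_R$ is the perimeter of a convex spherical polygon contained in an open hemisphere, so $\Theta_R<2\pi$. As $s\to0^+$, the simplices of $\partial\cM_s$ converge metrically to those of a geodesic triangulation of two copies of $\cN$. Hence $\Theta_R\to2\pi$, and the sum vanishes. It must then be empty, which contradicts Proposition \ref{prop:layered}.
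\end{proof}

\begin{thebibliography}{DHR}

\bibitem[Aom]{Aom} K. Aomoto, \emph{Analytic structure of Schl\"afli function}, Nagoya Math. J. \textbf{68} (1977), 1--16.

\bibitem[BCR]{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[Dan]{Dan} J. Danciger, \emph{A geometric transition from hyperbolic to anti-de Sitter geometry}, Geom. Topol. \textbf{17} (2013), 3077--3134.

\bibitem[Dia]{Dia} F. Diaf, \emph{Transition of convex core doubles from hyperbolic to anti-de Sitter geometry}, arXiv:2307.14905.

\bibitem[DHR]{DHR} M. Dyer, C. Hohlweg and V. Ripoll, \emph{Imaginary cones and limit roots of infinite Coxeter groups}, Math. Z. \textbf{284} (2016), 715--780.

\bibitem[Gai]{Gai} A. A. Gaifullin, \emph{The analytic continuation of volume and the Bellows conjecture in Lobachevsky spaces}, Sb. Math. \textbf{206} (2015), 1564--1609; arXiv:1504.02977.

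\bibitem[JM]{JM} D. Johnson and J. J. Millson, \emph{Deformation spaces associated to compact hyperbolic manifolds}, in: Discrete groups in geometry and analysis, Progr. Math. \textbf{67}, Birkh\"auser, 1987, 48--106.

\bibitem[KS]{KS} S. P. Kerckhoff and P. A. Storm, \emph{From the hyperbolic 24-cell to the cuboctahedron}, Geom. Topol. \textbf{14} (2010), 1383--1477.

\bibitem[Koj]{Koj} S. Kojima, \emph{Polyhedral decomposition of hyperbolic manifolds with boundary}, Proc. Work. Pure Math. \textbf{10} (1990), 37--57.

\bibitem[MR]{MR} B. Martelli and S. Riolo, \emph{Hyperbolic Dehn filling in dimension four}, Geom. Topol. \textbf{22} (2018), 1647--1716.

\bibitem[McM]{McM} C. T. McMullen, \emph{The Gauss--Bonnet theorem for cone manifolds and volumes of moduli spaces}, Amer. J. Math. \textbf{139} (2017), 261--291.

\bibitem[Mil]{Mil} J. J. Millson, \emph{On the first Betti number of a constant negatively curved manifold}, Ann. of Math. \textbf{104} (1976), 235--247.

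\bibitem[RS]{RS} S. Riolo and A. Seppi, \emph{Geometric transition from hyperbolic to anti-de Sitter structures in dimension four}, arXiv:1908.05112.

\end{thebibliography}

\end{document}
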